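\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathcal C}
\def\LL{\mathcal L}
\def\Diff{\operatorname{Diff}}
\def\Fix{\operatorname{Fix}}
\def\dist{\operatorname{dist}}
\def\Id{\mathrm{Id}}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\e{\varepsilon}

\begin{document}

\title[Diffeomorphism cocycles and conjugacy classes of periodic data]
{Cohomology of diffeomorphism cocycles from \\ the conjugacy classes of periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a H\"older cocycle of diffeomorphisms over a hyperbolic system is determined, up to cohomology, by the smooth conjugacy classes of its return maps at periodic points. Nothing is assumed about how the conjugating maps depend on the point. For cocycles of circle diffeomorphisms we prove that the answer is positive on an open and dense set of bunched cocycles. On every closed manifold we prove the same within an open class defined by a condition on one return map. The method also gives a criterion for two actions that are conjugate element by element to be conjugate.
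\end{abstract}

\maketitle

\section{Introduction and statements of the results}

This paper concerns the Liv\v{s}ic problem for a pair of cocycles with values in a diffeomorphism group. We show that, for open sets of cocycles, the conjugacy classes of the periodic data alone determine the cohomology class.

Throughout, $(X,f)$ is an infinite hyperbolic system: a transitive Anosov diffeomorphism, a mixing locally maximal hyperbolic set, or a mixing subshift of finite type. The fiber $M$ is a closed connected manifold of dimension $d\ge1$. We fix $0<\beta\le 1$, an integer $q\ge4$, and a non-integer $r$ with $3<r<q$. Let $\C$ be the space of $\beta$-H\"older maps $A:X\to\Diff^q(M)$, with the H\"older topology. We identify $A$ with the cocycle
$$
A^n_x=A_{f^{n-1}x}\circ\dots\circ A_x,\qquad A^{-n}_x=(A^n_{f^{-n}x})^{-1}.
$$
Cocycles $A$ and $B$ have \emph{conjugate periodic data} if for each $p=f^np$ there is $\Phi_p\in\Diff^r(M)$ with
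$$
A^n_p=\Phi_p\circ B^n_p\circ\Phi_p^{-1}.
$$
They are \emph{cohomologous} if there is a map $\Psi:X\to\Diff^r(M)$, H\"older continuous in the $C^t$ topology for every $t<r$, such that
$$
A_x=\Psi_{fx}\circ B_x\circ\Psi_x^{-1}\quad\text{for all }x\in X.
$$
The second property implies the first, and the problem is to prove the converse.

Liv\v{s}ic \cite{Liv} proved the converse for abelian groups. For $B=\Id$ it is due to Kalinin \cite{K11} for matrices, and to Kocsard and Potrie \cite{KP} and Avila, Kocsard and Liu \cite{AKL} for diffeomorphisms. Two cocycles with \emph{equal} periodic data were treated, under bounded distortion or bunching, in \cite{Pa,Sch,Ba,S15}, and for diffeomorphisms by Backes and Kocsard \cite{BK}.

For merely conjugate data the converse can fail, already in $GL(2,\R)$ \cite{S13}. It has been proved with no condition on $\Phi_p$ for compact groups \cite{Pa,Sch,CL}, under transitivity or in the unitary case, and for some constant matrix cocycles \cite{KS}. For diffeomorphism groups, the only results we know are those of Sadovskaya \cite{S26}. They assume either that $p\mapsto\Phi_p$ is H\"older continuous at a periodic point in the $C^0$ topology, or that $B$ is constant and both its iterates and the maps $\Phi_p$ satisfy a compactness condition.

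We make no assumption on the dependence of $\Phi_p$ on $p$. The difficulty is that each $\Phi_p$ is defined only up to a centralizer, the family may be unbounded, and there is no character theory to compare different periodic points.

\vskip.2cm
Let $0<\la<1$ be the rate of hyperbolicity of $f$, see Section \ref{base}. We call $A\in\C$ \emph{bunched} if there are $K$ and $\sigma>1$ such that
\begin{equation}\label{bunch}
\|DA^n_x\|\le K\sigma^{|n|}\ \text{ for all }x\in X,\ n\in\Z,\quad\text{and}\quad
\sigma^{2q(1+r)}\la^{\beta(q-r)}<1.
\end{equation}
This is a first-derivative version of the condition in \cite{S26}. Bunched cocycles form an open set, which contains the identity cocycle. We call a bunched cocycle $A$ \emph{rigid} if every bunched cocycle with conjugate periodic data is cohomologous to $A$.

Let $a$ be a Morse--Smale diffeomorphism whose periodic points are all fixed. Its sinks and sources are called \emph{nodes}. The \emph{exponents} of a node are the $d$ numbers $\big|\log|\mu|\big|$, where $\mu$ runs over the eigenvalues of $Da$ at the node. Put $J(y)=\log|\det D_ya|$. We call $a$ \emph{admissible} if
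\begin{itemize}
\item[{\bf (A1)}] the exponents of each node are distinct, and they differ by less than $\chi_0/3$, where $\chi_0$ is the least exponent of all the nodes;
\item[{\bf (A2)}] the value of $J$ at each saddle is greater than its values at the sinks and less than its values at the sources.
\end{itemize}
Both conditions are vacuous for $d=1$.

\begin{theorem}\label{main}
Let $M$ be any closed connected manifold.
\begin{itemize}
\item[{\bf (i)}] Let $\mathcal U$ be the set of bunched cocycles for which the first return map at some periodic point is admissible and has one sink and one source. Then $\mathcal U$ is open, its closure contains the identity cocycle, and an open and dense subset of $\mathcal U$ consists of rigid cocycles.
\item[{\bf (ii)}] Every bunched constant cocycle with an admissible generator has a neighborhood in which an open and dense subset consists of rigid cocycles.
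\end{itemize}
\end{theorem}

The open and dense sets are explicit. They are given by the conditions in Section \ref{MS} on one return map and one homoclinic orbit.

For the circle we obtain the generic answer, with no condition on a return map and no bunching assumption on $B$.

\begin{theorem}\label{circle}
Let $M=S^1$. Among the bunched orientation-preserving cocycles there is an open and dense set of cocycles $A$ with the following property. A cocycle $B\in\C$ is cohomologous to $A$ if and only if $A$ and $B$ have conjugate periodic data.
\end{theorem}

Some cocycles have to be excluded, as the action of the example in \cite{S13} on $S^1=\R\cup\{\infty\}$ shows. Let $A_x(y)=y+\varphi(x)$ and $B_x(y)=y+1$, where $\varphi>0$ is not cohomologous to a constant. The periodic data are conjugate by dilations. A conjugacy would have the form $\Psi_x(y)=cy+e(x)+o(1)$ at infinity, which forces $\varphi=c+e\circ f-e$. Also, the maps $\Phi_p$ cannot be allowed to be arbitrary homeomorphisms. Near a constant north--south cocycle all return maps are topologically conjugate, while their multipliers vary.

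For locally constant cocycles bunching plays no role, and the result takes the form of a nonlinear analogue of the Brauer--Nesbitt theorem.

\begin{theorem}\label{actions}
Let $\mathcal P\subset\Diff^q(M)$ be the set of admissible diffeomorphisms with one sink and one source. There is an open and dense set of pairs $(a,h)\in\mathcal P\times\Diff^q(M)$ with the following property. Let $\rho,\rho':G\to\Diff^q(M)$ be homomorphisms of a group or semigroup such that $a,h\in\rho(G)$. If $\rho(\gamma)$ and $\rho'(\gamma)$ are conjugate in $\Diff^r(M)$ for each $\gamma\in G$, then a single element of $\Diff^r(M)$ conjugates $\rho'$ to $\rho$.
\end{theorem}

For $d\ge2$ we do not know whether a generic bunched cocycle is rigid, since our argument needs sinks and sources.

\vskip.2cm
Section 2 contains the preliminaries on holonomies, homoclinic loops and Morse--Smale maps. Theorem \ref{main} is proved in Section 3, and Theorems \ref{circle} and \ref{actions} in Section 4.

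The three proofs share one argument. A periodic orbit that follows a homoclinic orbit and then waits near a fixed periodic orbit has a return map of the form $g_Na^{N-1}$. The conjugacies between these maps for $A$ and for $B$ are linear in the linearizing charts of both the sinks and the sources. We show that this forces them to be precompact after a shift of time. Their limits match the homoclinic holonomies of $A$ and $B$ up to translations in the charts, and an asymptotic formula for Jacobians shows that the translations vanish.

The use of homoclinic holonomies goes back to \cite{Pa,Sch}, see also \cite{CL}, and the extension from the homoclinic set follows \cite{S15,BK,S26}. Comparing the charts of a sink and a source is the method of Kopell \cite{Ko}, Anderson \cite{An} and Palis and Yoccoz \cite{PY} for centralizers. The Jacobian formula is analogous to the recovery of cross-ratios from periods \cite{O}, and the word ``twisting'' is borrowed from \cite{BV}.

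\section{Preliminaries}

\subsection{Hyperbolic systems}\label{base}
We use the following standard facts, see \cite{KtH}. Distances in $W^s_{loc}(x)$ are contracted by $f$, and those in $W^u_{loc}(x)$ by $f^{-1}$, at least by the factor $\la$. For nearby $x$ and $y$, the set $W^u_{loc}(x)\cap W^s_{loc}(y)$ is a single point, at distance at most $C\dist(x,y)$ from $x$ and $y$. For periodic points $p$ and $p'$, the set $W^u(p)\cap W^s(p')$ is dense in $X$ and in each of these two leaves. Finally, by the Anosov Closing Lemma, if $\delta=\dist(x,f^nx)$ is small, then there is $p=f^np$ with
\begin{equation}\label{closing}
\dist(f^jx,f^jp)\le C\delta\la^{\min(j,n-j)},\qquad 0\le j\le n.
\end{equation}

\subsection{Norms and holonomies}
We embed $M$ in a Euclidean space to define $C^t$ norms, and denote the uniform distance by $d_0$. Composition is often written as a product. We use the interpolation inequality
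$$
\|\phi\|_{C^t}\le C\|\phi\|_{C^0}^{1-t/t'}\|\phi\|_{C^{t'}}^{t/t'},\qquad t<t'.
$$
A $C^q$-small change of one value $A_x$ extends to a small perturbation in $\C$ supported in any given neighborhood of $x$. To see this, multiply the change by a Lipschitz bump function on $X$, add it to $A$, and project to $M$.

The next statement is a version of \cite[Proposition 3.3]{S19}. We include a proof because we need the dependence on $A$.

\begin{proposition}\label{hol}
Let $A$ be bunched. The holonomies
$$
H^{s}_{x,y}=\lim_{n\to+\infty}(A^n_y)^{-1}A^n_x,\ \ y\in W^s(x),\qquad
H^{u}_{x,y}=\lim_{n\to-\infty}(A^n_y)^{-1}A^n_x,\ \ y\in W^u(x),
$$
exist in $\Diff^r(M)$ and satisfy $H_{y,z}H_{x,y}=H_{x,z}$ and $A_yH_{x,y}=H_{fx,fy}A_x$. For $y$ in the local leaf of $x$, they are bounded in $C^r$, satisfy $d_0(H_{x,y},\Id)\le C\dist(x,y)^\beta$, and depend continuously on $(A,x,y)$ in $C^2$.
\end{proposition}

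\begin{proof}
The chain rule and induction on $j$ give $\|A^n_x\|_{C^j}\le C\sigma^{j|n|}$ for $1\le j\le q$. For $y\in W^s_{loc}(x)$, the maps $H_n=(A^n_y)^{-1}A^n_x$ therefore satisfy
$$
\|H_n\|_{C^q}\le C\sigma^{2qn},\qquad d_0(H_{n+1},H_n)\le C(\sigma\la^\beta)^n\dist(x,y)^\beta.
$$
By interpolation, $\|H_{n+1}-H_n\|_{C^r}\le C\theta^n$, where $\theta=(\sigma\la^\beta)^{1-r/q}\sigma^{2r}$. By \eqref{bunch}, $\theta<1$. The constants are locally uniform in $A$, and the same estimates hold for the inverses. All the assertions follow, and the unstable case is symmetric.
\end{proof}

\subsection{Homoclinic loops}\label{loops}
Let $p_0=f^{n_0}p_0$, and put $F=f^{n_0}$ and $a=A^{n_0}_{p_0}$. Fix small open balls $V^s\subset W^s_{loc}(p_0)$ and $V^u\subset W^u_{loc}(p_0)$ about $p_0$. A \emph{loop} is a pair $(x,m)$ with $m\ge0$, $x\in V^u$ and $f^mx\in V^s$. It is \emph{nontrivial} if $x\ne p_0$. Its \emph{holonomy} is
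$$
g=H^s_{f^mx,p_0}\,A^m_x\,H^u_{p_0,x}\in\Diff^r(M).
$$

\begin{lemma}\label{concat}
Let $A$ be bunched.
\begin{itemize}
\item[{\bf (i)}] For each loop $(x,m)$ and all large $N$ there is a point of period $m+n_0(N-1)$ at which the corresponding return map is conjugate in $\Diff^r(M)$ to $g_Na^{N-1}$, where $g_N\to g$ in $C^2$.
\item[{\bf (ii)}] For two loops with holonomies $g_1,g_2$ and all large $n$ there is a loop with holonomy $g_2E_na^ng_1=g_2a^n\hat E_ng_1$. Here $E_n$ and $\hat E_n$ tend to $\Id$ in $C^2$, and their $C^1$ distance to $\Id$ is $o(\sigma^{-n_0n})$.
\end{itemize}
The periodic points and loops constructed here do not depend on $A$.
\end{lemma}

\begin{proof}
Let $V$ be the neighborhood of $p_0$ formed by the points $y=W^u_{loc}(y^s)\cap W^s_{loc}(y^u)$ with $y^s\in V^s$ and $y^u\in V^u$. For $y\in V$ put
$$
\Theta_y=H^s_{y^s,p_0}H^u_{y,y^s},\qquad \Theta^*_y=H^u_{y^u,p_0}H^s_{y,y^u},\qquad R_y=\Theta^*_y\Theta_y^{-1}.
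$$
If $y,Fy\in V$, then $\Theta_{Fy}A^{n_0}_y=a\Theta_y$, and likewise for $\Theta^*$. Hence $R_{Fy}=aR_ya^{-1}$. The maps $R_y$ are bounded in $C^r$, and $d_0(R_y,\Id)\le C\dist(y,p_0)^\beta$.

(i) Close the orbit segment from $F^{-j}x$ to $F^{j'}f^mx$, where $j+j'=N-1$ and $|j-j'|\le1$. We obtain periodic points $p\to x$ with $F^if^mp\in V$ for $0\le i<N$. The map $\Theta_p$ conjugates the return map at $p$ to $a^{N-1}g_N$, where $g_N=\Theta_{f^mp}A^m_p\Theta_p^{-1}\to g$.

(ii) Let the loops be $(x_1,m_1)$ and $(x_2,m_2)$. The points $y_i\in V$ with $y_i^s=F^if^{m_1}x_1$ and $y_i^u=F^{i-n}x_2$, where $0\le i\le n$, form an orbit segment of $F$. For large $n$, the pair $(f^{-m_1}y_0,\ m_1+n_0n+m_2)$ is a loop. By Proposition \ref{hol} its holonomy is
$$
g_2\,\Theta^*_{y_n}A^{n_0n}_{y_0}\Theta_{y_0}^{-1}\,g_1=g_2R_{y_n}a^ng_1=g_2a^nR_{y_0}g_1.
$$
Put $E_n=R_{y_n}$ and $\hat E_n=R_{y_0}$. Both are conjugate, by powers of $a$ of order $n/2$, to $R_y$ at a point with $\dist(y,p_0)\le C\la^{n_0n/2}$. So their $C^0$ distance to $\Id$ is $O((\sigma\la^\beta)^{n_0n/2})$. They are bounded in $C^3$. By interpolation they tend to $\Id$ in $C^2$, and the $C^1$ distance is $O((\sigma\la^\beta)^{n_0n/3})$. This suffices, since \eqref{bunch} implies $\sigma^4\la^\beta<1$.
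\end{proof}

\begin{lemma}\label{extend}
Let $A$ and $B$ be bunched. Suppose that $Z\in\Diff^r(M)$ satisfies $g^AZ=Zg^B$ for the holonomies $g^A,g^B$ of every loop. Then $A$ and $B$ are cohomologous.
\end{lemma}

\begin{proof}
The loop $(p_0,n_0)$ gives $A^{n_0}_{p_0}Z=ZB^{n_0}_{p_0}$. For $*=s,u$ and $x\in W^*(p_0)$ put $\Psi^*_x=H^{A,*}_{p_0,x}ZH^{B,*}_{x,p_0}$. Let $x\in W^u(p_0)$ and $f^mx\in W^s(p_0)$. Applying the assumption to the loop $(F^{-j}x,m+2jn_0)$ with large $j$, we get
\begin{equation}\label{su}
A^m_x\Psi^u_x=\Psi^s_{f^mx}B^m_x.
\end{equation}
For $m=0$ this says that $\Psi^s=\Psi^u=:\Psi$ on $S=W^s(p_0)\cap W^u(p_0)$. If $x,y\in S$ are close, then $z=W^u_{loc}(x)\cap W^s_{loc}(y)$ is in $S$, and
$$
\Psi_y=H^{A,s}_{z,y}H^{A,u}_{x,z}\,\Psi_x\,H^{B,u}_{z,x}H^{B,s}_{y,z}.
$$
Taking $x$ in a finite $\e$-dense subset of $S$, we see that $\Psi^{\pm1}$ is bounded in $C^r$ on $S$. The same formula then shows that $\Psi^{\pm1}$ is $\beta$-H\"older for $d_0$. As $r$ is not an integer, $\Psi$ extends to a map $X\to\Diff^r(M)$. By interpolation it is H\"older in $C^t$ for $t<r$. By continuity along the leaves, the extension equals $\Psi^*$ on $W^*(p_0)$. Now \eqref{su} with $m=1$ is the conjugacy equation on a dense subset of $X$.
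\end{proof}

\subsection{Morse--Smale diffeomorphisms}\label{MS}
Admissible maps form an open subset of $\Diff^q(M)$, since Morse--Smale maps do \cite{P}. Let $a$ be admissible. We write $\om$ for sinks, $\alpha$ for sources, and $o$ for nodes of either type. Let $U_o$ be the basin of $o$, taken for $a^{-1}$ if $o$ is a source. The sets $U^+=\bigcup U_\om$ and $U^-=\bigcup U_\alpha$ are open and dense.

The complement of $U^+\cup U^-$ consists of intersections of stable and unstable manifolds of saddles. These have codimension at least two, so $U^+\cup U^-$ is connected. Hence any two nodes are joined by a \emph{chain} of nodes in which consecutive basins intersect.

By (A1), the largest exponent of a node is less than twice the smallest. So there is a $C^q$ diffeomorphism $L_o:U_o\to\R^d$ with $L_oa=T_oL_o$, where $T_o$ is diagonal \cite{St}. We call it the \emph{chart} of $o$. After normalization, it depends continuously on $a$ in $C^2$ on compact sets. We will use the following observation:
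\begin{equation}\label{linear}
\text{if }\ \phi P'=P\phi,\ \ \|P'\|<1,\ \ \|P^{-1}\|\,\|P'\|^2<1,\ \text{ then $\phi$ is linear}.
\end{equation}
Here $P,P'$ are linear maps and $\phi$ is a $C^2$ map of $\R^d$ fixing $0$. For the proof, differentiate $\phi=P^{-n}\phi P'^n$ twice and let $n\to\infty$.

We call an admissible map \emph{regular} if the following conditions hold.
\begin{itemize}
\item[{\bf (R1)}] The exponents of all the nodes satisfy no nontrivial linear relation with integer coefficients of absolute value at most $2$.
\item[{\bf (R2)}] For each sink $\om$ and each coordinate subspace $0\ne W\ne\R^d$, there is a source $\alpha$ such that the submanifold $L_\alpha(L_\om^{-1}(W)\cap U_\alpha)$ of $\R^d$ has nonzero second fundamental form at some point.
\end{itemize}
The property in (R2) then holds for \emph{every} subspace $0\ne W\ne\R^d$. Indeed, the subspaces having it form an open $T_\om$-invariant set, and $T_\om^nW$ always converges to a coordinate subspace.

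We call $g\in\Diff^r(M)$ \emph{good} if $g(\om)\in U_\om$ for each sink and $g^{-1}(\alpha)\in U_\alpha$ for each source. We call it \emph{permuting} if $g$ sends the sinks into distinct basins $U_\om$ and $g^{-1}$ sends the sources into distinct basins $U_\alpha$. For good $g$, we define in the chart of a sink $\om$
$$
v_\om(g)=g(0),\qquad J_g(y)=\log|\det D_yg|,\qquad \ell_\om(g)=D_0J_g.
$$
For a source, $v_\alpha(g)$ and $\ell_\alpha(g)$ are defined in the same way using $g^{-1}$. A good map $h$ is \emph{twisting} if $h(\Fix a)\subset U^+$, $h^{-1}(\Fix a)\subset U^-$, and all coordinates of $v_o(h)$ and $\ell_o(h)$ are nonzero for every node $o$.

\begin{lemma}\label{generic}
{\bf (i)} Regular maps are open and dense among admissible maps.

\noindent{\bf (ii)} Let $A$ be bunched and $a=A^{n_0}_{p_0}$ be regular. Consider a nontrivial loop. Suppose that its holonomy is good, or that $a$ has one sink and one source. Then an arbitrarily small perturbation of $A$, not changing $a$, makes this holonomy twisting. The twisting property is open in $A$.
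\end{lemma}

\begin{proof}
Openness follows from the continuity of charts and holonomies. There are finitely many conditions, so it suffices to obtain each of them separately.

(i) For (R1), change the eigenvalues at the nodes. For (R2), take $y\ne\om$ in $L_\om^{-1}(W)$ and replace $a$ by $\xi a$, where $\xi$ is close to $\Id$ and supported in a small wandering ball about $y$. On this ball $L_\om$ is unchanged, while $U_\alpha$ and $L_\alpha$ are pushed forward by $\xi$. Since $U^-$ is dense, we can arrange that $y\in U^-$. We then adjust the second derivative of $\xi$.

(ii) Let $(x,m)$ be the loop, so $m\ge1$. Change $A_x$ to $\xi A_x$ by a perturbation supported away from the orbit of $p_0$ and the rest of the orbit of $x$. This changes the holonomy from $G_2G_1$ to $G_2\xi G_1$, with fixed $G_1,G_2\in\Diff^r(M)$. So its $2$-jet can be perturbed freely at any finite set of points, and each of the required conditions can be achieved.
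\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to pairs of loop holonomies}
Let $a$ be regular. A \emph{loop system} is a set $\LL$ of pairs $(g,g')$ of elements of $\Diff^r(M)$ with the following two properties.
\begin{itemize}
\item[{\bf (L1)}] For each pair there are $g_N\to g$ and $g_N'\to g'$ in $C^2$ such that $g_Na^{N-1}$ and $g_N'a^{N-1}$ are conjugate in $\Diff^r(M)$ for all large $N$.
\item[{\bf (L2)}] For any two pairs and all large $n$, the set $\LL$ contains a pair
$$
(g_2E_na^ng_1,\ g_2'E_n'a^ng_1')=(g_2a^n\hat E_ng_1,\ g_2'a^n\hat E_n'g_1').
$$
The four maps $E_n,E_n',\hat E_n,\hat E_n'$ tend to $\Id$ in $C^2$, and their $C^1$ distance to $\Id$ is $o(e^{-n\chi})$ for every exponent $\chi$ of a node.
\end{itemize}
We denote the first entry in (L2) by $g_2*_ng_1$. A prime always denotes the second entry of the pair under consideration.

\begin{proposition}\label{core}
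Let $a$ be regular, and let $\LL$ be a loop system containing a pair $(h,h')$ with $h$ twisting. Suppose that $a$ has one sink and one source, or that $g$ is permuting for every $(g,g')\in\LL$. Then there is $z\in\Diff^r(M)$, commuting with $a$, such that $gz=zg'$ for all $(g,g')\in\LL$.
\end{proposition}

Suppose that $A$ and $B$ are bunched and have conjugate periodic data, and that $a=A^{n_0}_{p_0}$ is regular. By Lemma \ref{concat}, the pairs $(g^A,\ \Phi_{p_0}g^B\Phi_{p_0}^{-1})$ form a loop system. If Proposition \ref{core} applies, then Lemma \ref{extend} with $Z=z\Phi_{p_0}$ shows that $A$ and $B$ are cohomologous. Its hypotheses concern only $A$, so we obtain the following criterion.

\vskip.15cm
\noindent{\bf Criterion.} \emph{A bunched cocycle is rigid if $a=A^{n_0}_{p_0}$ is regular, some loop has twisting holonomy, and either $a$ has one sink and one source or all loop holonomies are permuting.}
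\vskip.15cm

We prove Proposition \ref{core} in Sections \ref{match}--\ref{all}. Apart from (R2), its hypotheses are unchanged when all maps are replaced by their inverses. We use this symmetry to pass from sinks to sources.

\subsection{Matching the periodic sinks and sources}\label{match}
Fix a pair $(g,g')\in\LL$ with $g$ good. Let
$$
w=g_Na^{N-1},\qquad w'=g_N'a^{N-1},\qquad \Phi w'=w\Phi,\quad\Phi\in\Diff^r(M).
$$
These maps depend on $N$. Limits are taken as $N\to\infty$, and constants are independent of $N$.

We divide $w$ into steps. The step from time $j-1$ to time $j$ is $g_N$ if $N$ divides $j$, in which case we call it a \emph{junction}, and it is $a$ otherwise. Let $w_{j,k}$ be the resulting map from time $j$ to time $k$, for any $j,k\in\Z$. Thus $w_{0,N}=w$. Define $w'_{j,k}$ similarly.

We work in the chart of a sink $\om$, with $T=T_\om$. Let $\chi_-$ and $\chi_+$ be its smallest and largest exponents. On any fixed large ball, $w=g_NT^{N-1}$ satisfies
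$$
\|Dw\|\le Ce^{-N\chi_-},\qquad\|D^2w\|\le Ce^{-2N\chi_-},\qquad\|(Dw)^{-1}\|\le Ce^{N\chi_+}.
$$
So $w$ has an attracting fixed point $\om_0\to g(\om)$, whose basin contains any given compact subset of $U_\om$ for large $N$. Since $\chi_+<2\chi_-$, the maps $(D_{\om_0}w)^{-n}(w^n-\om_0)$ converge in $C^2$ on the ball as $n\to\infty$. Their limit $\kappa_0$ linearizes $w$ and satisfies $\|D^2\kappa_0\|\le Ce^{N(\chi_+-2\chi_-)}$. It extends to a diffeomorphism of the basin onto $\R^d$. Put
$$
\om_j=w_{0,j}(\om_0),\qquad\kappa_j=(D_{\om_j}w_{j,0})^{-1}\kappa_0\,w_{j,0}.
$$
These are $N$-periodic in $j$. For $1\le n\le N$ we have $w_{-n,0}=g_NT^{n-1}$. Hence $\|D^2\kappa_{-n}\|\le Ce^{n(\chi_+-2\chi_-)}$ on the image under $T^{1-n}$ of a fixed small ball about $0$. Therefore
\begin{equation}\label{charts}
\kappa_j(y)-(y-\om_j)\to0\quad\text{in $C^2$ on compact subsets of }\R^d,
\end{equation}
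provided that the time from $j=j(N)$ to the next junction tends to infinity. This includes $j=0$.

Each source has a periodic orbit $\alpha_j$ with the symmetric properties. For sources, \eqref{charts} holds when the time since the last junction tends to infinity, in particular for $j=-1$. The same construction applies to $w'$ at any sink with $g'(\om)\in U_\om$ and any source with $g'^{-1}(\alpha)\in U_\alpha$. We denote the resulting objects by $o_j'$ and $\kappa_j'$.

\begin{lemma}\label{marking}
The map $g'$ is good, and $\Phi(o_0')=o_0$ for each node $o$ and all large $N$. Moreover, $J_g(0)=J_{g'}(0)$ in the chart of each sink, and similarly for $g^{-1},g'^{-1}$ at the sources.
\end{lemma}

\begin{proof}
By (R1), the values of $J$ at the sinks are distinct. We argue by induction in the order of increasing $J$. Let $\om$ be a sink, and suppose that the claims hold for all earlier ones. Around each sink $\bar\om$ take a small ball $D_{\bar\om}$ in its chart. For the earlier sinks we require $g'(\overline{D_{\bar\om}})\subset U_{\bar\om}$.

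By (A2), we can choose $J^*$ greater than the values of $J$ at the sinks and less than its values at the other fixed points. Empirical measures of long orbit segments that avoid the balls accumulate only on measures carried by those other fixed points. So the sum of $J$ along such a segment of length $t$ is at least $tJ^*-C$.

The point $y=\Phi^{-1}(\om_0)$ is fixed by $w'$, and
\begin{equation}\label{jac}
\log|\det D_yw'|=\log|\det D_{\om_0}w|=NJ(\om)+O(1).
\end{equation}
Hence, for large $N$, the segment $y,ay,\dots,a^{N-1}y$ enters some ball $D_{\bar\om}$. Let $t$ be the first time it does so. If $\bar\om$ were an earlier sink, then $y\in g_N'(D_{\bar\om})$ would lie in the basin of $\bar\om_0'$. Then $y=\bar\om_0'$ and $\Phi(y)=\bar\om_0$, which is false. Thus $J(\bar\om)\ge J(\om)$.

The left side of \eqref{jac} is at least $tJ^*+(N-t)J(\bar\om)-C$. It follows that $\bar\om=\om$ and that $t$ is bounded. So $a^{N-1}y\to\om$ and $y\to g'(\om)$, while $y$ stays in a compact subset of $U_\om$. Hence $g'(\om)\in U_\om$ and $y=\om_0'$. In the chart, the first equality in \eqref{jac} now reads $J_{g'_N}(\om'_{-1})=J_{g_N}(\om_{-1})$. In the limit, $J_{g'}(0)=J_g(0)$.
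\end{proof}

\subsection{Compactness of the conjugacies}
Put $\Phi_{j,k}=w_{0,k}\,\Phi\,w'_{j,0}$, so that $\Phi_{j+N,k+N}=\Phi_{j,k}$. Let $\La^o_{j,k}$ be the derivative of $\Phi_{j,k}$ at $o_j'$ in the chart of $o$. By Lemma \ref{marking} and \eqref{linear},
\begin{equation}\label{affine}
\Phi_{j,k}=\kappa_k^{-1}\circ\La^o_{j,k}\circ\kappa_j'\quad\text{on the basin of }o_j'.
\end{equation}
Increasing $k$ by one multiplies $\La^o_{j,k}$ by $T_o$ on the left. Increasing $j$ by one multiplies it by $T_o^{-1}$ on the right. At a junction, $T_o$ is replaced by a matrix from a fixed compact subset of $GL(d,\R)$. We call a sequence $j=j(N)$ \emph{remote} if $\dist(j,N\Z)\to\infty$.

\begin{lemma}\label{nonsingular}
Let $j$ and $k$ be remote. Suppose that $\La^\om_{j,k}\to\La\ne0$ for some sink $\om$, along a subsequence. Then, along this subsequence, $\La^o_{j,k}$ has an invertible limit for every node $o$. The maps $\Phi_{j,k}$ converge on $U^+\cup U^-$ to a diffeomorphism of this set, given in each chart by the corresponding limit.
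\end{lemma}

\begin{proof}
For remote indices $o_j'\to o$ and $o_k\to o$. So \eqref{charts} and \eqref{affine} have two consequences. First, if $\La^o_{j,k}$ converges, then $\Phi_{j,k}$ converges to the same linear map in the chart, locally in $C^2$ on $U_o$. Second, suppose that $\Phi_{j,k}\to\phi$ in $C^1$ near $y\in U_o$, and that $\phi(y)$ lies in the basin of a node of the same type as $o$. Then this node is $o$, and $\La^o_{j,k}$ converges to $D_y\phi$ in the chart.

In particular, $\Phi_{j,k}\to\phi=L_\om^{-1}\La L_\om$ on $U_\om$. Suppose that $W=\operatorname{Im}\La$ is a proper subspace. The points of $L_\om^{-1}(W)$ with the property in (R2) form a nonempty relatively open set. Its preimage under $\phi$ is open, so it contains a point $y\in U^-$. By the second consequence, $\phi$ is linear near $y$ in the chart of a source. Thus $L_\om^{-1}(W)$ is flat near $\phi(y)$ in that chart, a contradiction. So $\La$ is invertible.

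Now let $U_\alpha$ intersect $U_\om$. Since $\phi$ is open, some point of $U_\om\cap U_\alpha$ is mapped into $U^-$. Hence $\La^\alpha_{j,k}$ has an invertible limit. Continuing along chains, we reach every node. The maps $\Phi_{j,k}^{-1}$ also converge on each basin, so the limit is a diffeomorphism of $U^+\cup U^-$.
\end{proof}

\begin{lemma}\label{bounded}
There are integers $m=m(N)$ such that the matrices $\La^o_{j,j+m}$ and their inverses are bounded uniformly in $o$, $j$ and large $N$.
\end{lemma}

\begin{proof}
Fix a sink $\om$ and write $\La_{j,k}=\La^\om_{j,k}$. As $k$ runs from $-\infty$ to $+\infty$, the number $|\det\La_{0,k}|$ goes from $\infty$ to $0$ by bounded factors. Choose $m$ with $|\det\La_{0,m}|\asymp1$. The sequence $\det\La_{j,j+m}$ is $N$-periodic in $j$ and changes at most twice per period, by bounded factors. So $|\det\La_{j,j+m}|\asymp1$ for all $j$.

Suppose that $\|\La_{j,j+m}\|\to\infty$ along a subsequence, for some $j=j(N)$. Let $k>j+m$ be the first time at which $\|\La_{j,k}\|\le1$. Then $\|\La_{j,k}\|\asymp1$. Also $k-j-m\to\infty$, so $\det\La_{j,k}\to0$.

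We now make both indices remote. Pass to a subsequence along which each of $\dist(j,N\Z)$ and $\dist(k,N\Z)$ is bounded or tends to infinity. Let $t=t(N)\to\infty$ and put $j'=j+t$. Then $\log\|\La_{j',k}\|\asymp t$, so there is $k'$ with $k'-k\asymp t$ and $\|\La_{j',k'}\|\asymp1$. If $t$ grows slowly enough, then $j'$ and $k'$ are remote and $\det\La_{j',k'}\to0$. This contradicts Lemma \ref{nonsingular} and proves the claim for $\om$.

Suppose that $\La^o_{j,j+m}$ or its inverse is unbounded for another node $o$. This remains true after replacing $j$ by $j+t$, with $t$ growing slowly. As above, we may thus assume that both indices are remote. Lemma \ref{nonsingular}, applied to a convergent subsequence of $\La^\om_{j,j+m}$, gives a contradiction.
\end{proof}

\subsection{The limit at a junction}

\begin{lemma}\label{jets}
Let $u$ be a $C^3$ map defined on the union of $U^+$ and a neighborhood of the sources. Suppose that $u$ is an affine automorphism in the chart of each sink, and that $u_j=a^jua^{-j}\to\Id$ on $U^+$ as $j\to+\infty$. Then $u$ is a translation in the chart of each sink, and it has the $2$-jet of the identity at each source.
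\end{lemma}

\begin{proof}
Take a sink $\om$ and a source $\alpha$ whose basins intersect. Every node belongs to such a pair. Let $O\subset U_\om\cap U_\alpha$ be a closed ball, and put $\e_j=\max_O\dist(u_j(y),y)$. Since $u(a^{-j}O)=a^{-j}u_j(O)$ tends to $\alpha$, we have $u(\alpha)=\alpha$.

In the chart of $\om$, each coefficient of the affine map $u_j-\Id$ has modulus $ce^{-j\theta}$. For the constant terms, $\theta$ is an exponent of $\om$. For the linear terms, it is a difference of two such exponents. Thus either $\e_j=0$, or $\e_j\asymp e^{-j\theta}$, where $\theta>0$ is the least rate that occurs with $c\ne0$.

Let $\chi_i$ be the exponents of $\alpha$, with extremes $\chi_\pm$. By Taylor's formula in the chart of $\alpha$, on $O$ we have
$$
u_j-\Id=P_j+O\big(e^{-j(3\chi_--\chi_+)}\big).
$$
Here $P_j$ is a polynomial map of degree at most two. Its coefficients have moduli $ce^{-j\eta}$, with $\eta=\chi_l-\chi_i$ or $\eta=\chi_l+\chi_k-\chi_i$. By (A1), all these rates are less than $3\chi_--\chi_+$. If the $2$-jet of $u$ at $\alpha$ were nontrivial, we would get $\e_j\asymp e^{-j\eta}$ for one of them. Then $\theta=\eta$, contrary to (R1).

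So the $2$-jet is trivial, and either $\e_j=0$ or $\theta\ge3\chi_--\chi_+>\chi_0$. By (A1), the linear terms in the chart of $\om$ have smaller rates, so they vanish.
\end{proof}

\begin{lemma}\label{structure}
Let $(g,g')\in\LL$, where $g$ is good and $\ell_\om(g)\ne0$ for some sink $\om$. Then there is a diffeomorphism $z$ of $U^+\cup U^-$, given by a diagonal matrix $D_o$ in the chart of each node $o$, such that
\begin{equation}\label{vl}
\ell_o(g')=\ell_o(g)D_o\quad\text{for every }o.
\end{equation}
If in addition $v_o(g)=D_ov_o(g')$ for every $o$, then $gz=zg'$ on the open dense set $U^-\cap g'^{-1}(U^+)$.
\end{lemma}

\begin{proof}
Take $m$ from Lemma \ref{bounded}. Replacing $\Phi$ by $w^n\Phi$, we may assume that $|m|\le N/2$. Along a subsequence, $m$ is either bounded or remote. If it is bounded, we may take $m=0$. Put $\tilde g=g'$ if $m=0$, and $\tilde g=a$ if $m$ is remote. Let $\phi_j=\Phi_{j-m,j}$.

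By \eqref{charts}, \eqref{affine} and Lemma \ref{bounded}, along a further subsequence $\phi_0\to\phi^+$ on $U^+$ and $\phi_{-1}\to\phi^-$ on $U^-$. The limits are affine automorphisms in the charts of the sinks and of the sources respectively. Passing to the limit in $\phi_0\,w'_{-1-m,-m}=g_N\phi_{-1}$ gives
\begin{equation}\label{junction}
\phi^+\tilde g=g\,\phi^-\quad\text{on }U^-\cap\tilde g^{-1}(U^+).
\end{equation}
Since $g$ and $\tilde g$ are good, this formula extends $\phi^+$ to a $C^r$ map near the sources, and $\phi^-$ to a $C^r$ map near the sinks.

Let $[0,n]$ be the longest interval of times $j$ along which neither $j$ nor $j-m$ crosses a junction. Then $n\to\infty$. On this interval, the matrices $\La^o_{j-m,j}=T_o^j\La^o_{-m,0}T_o^{-j}$ are bounded. Their diagonal entries are constant. The eigenvalues of $T_o$ have distinct moduli, so their other entries tend to zero at the midpoint. By Lemma \ref{nonsingular}, the maps $\phi_j$ at the midpoint converge, along a subsequence, to a diffeomorphism $z^+$ of $U^+\cup U^-$ that is diagonal in every chart.

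In the chart of a sink, the linear part $\La$ of $\phi^+$ has the same diagonal as $z^+$, and $T_\om^j\La T_\om^{-j}$ is bounded for $j\ge0$. Therefore $a^j\phi^+a^{-j}\to z^+$ on $U^+$ as $j\to+\infty$. The interval ending at time $-1$ gives in the same way a map $z^-$, with $a^{-j}\phi^-a^j\to z^-$ on $U^-$.

Both $z^\pm$ commute with $a$. We apply Lemma \ref{jets} to $\phi^+(z^+)^{-1}$, and its symmetric version to $\phi^-(z^-)^{-1}$. We find that $\phi^+$ is $z^+$ followed by a translation in the chart of each sink, and has the $2$-jet of $z^+$ at each source. The symmetric statements hold for $\phi^-$.

If $\tilde g=a$, then \eqref{junction} shows that $g$ has the $2$-jet of an affine map at each sink, in its chart. This contradicts $\ell_\om(g)\ne0$. Hence $m=0$ and $\tilde g=g'$. The two intervals now differ by the period $N$, so $z^+=z^-=:z$. In the chart of a sink, \eqref{junction} becomes
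$$
D_\om g'(y)+\tau_\om=g\big(D_\om y+O(|y|^3)\big),
$$
where $\tau_\om$ is the translation part of $\phi^+$. This gives \eqref{vl} and $\tau_\om=v_\om(g)-D_\om v_\om(g')$. The same holds at the sources. If all the translations vanish, then $\phi^\pm=z$, and \eqref{junction} is the last assertion.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{core}}\label{all}

\begin{lemma}\label{cross}
Let $(g_1,g_1'),(g_2,g_2')\in\LL$ with $g_1,g_2$ good. Then for each node $o$ and each coordinate $i$,
$$
\ell_o(g_2)_i\,v_o(g_1)_i=\ell_o(g_2')_i\,v_o(g_1')_i.
$$
\end{lemma}

\begin{proof}
The map $g=g_2*_ng_1$ is good for large $n$. Work in the chart of a sink $\om$, with extreme exponents $\chi_\pm$. The chain rule, (L2) and the inequality $\chi_+<2\chi_-$ give
\begin{align*}
J_g(0)&=J_{g_1}(0)+nJ(\om)+J_{g_2E_n}\big(T_\om^nv_\om(g_1)\big)\\
&=J_{g_1}(0)+nJ(\om)+J_{g_2}(0)+\ell_\om(g_2)T_\om^nv_\om(g_1)+o(e^{-n\chi_+}).
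\end{align*}
The same formula holds with primes. By Lemma \ref{marking}, subtraction yields
$$
\ell_\om(g_2)T_\om^nv_\om(g_1)-\ell_\om(g_2')T_\om^nv_\om(g_1')=o(e^{-n\chi_+}).
$$
The eigenvalues of $T_\om$ have distinct moduli, all at least $e^{-\chi_+}$. So the coefficients of their powers vanish. The case of a source is symmetric.
\end{proof}

\noindent{\bf Normalization.} Apply Lemma \ref{structure} to $(h,h')$. By \eqref{vl} and Lemma \ref{cross} with $g_1=g_2=h$, we have $v_o(h)=D_ov_o(h')$. So $hz=zh'$ on an open dense set.

Thus $z^{-1}$ agrees on a dense set with $h'^{-1}z^{-1}h$. The latter is a $C^r$ local diffeomorphism on $h^{-1}(U^+)$, which is a neighborhood of $\Fix a$. Every orbit of $a$ enters this neighborhood, and $z^{-1}$ commutes with $a$. Hence $z^{-1}$ extends to a $C^r$ local diffeomorphism of $M$. It is injective on an open dense set, so it is a diffeomorphism.

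Replacing every $g'$ by $zg'z^{-1}$ preserves (L1) and (L2). So we may assume that $h'=h$, and we must show that $g'=g$ for all pairs.

Lemma \ref{cross}, with $h$ as one of the two maps, now gives $v_o(g')=v_o(g)$ and $\ell_o(g')=\ell_o(g)$ for every good $g$. Suppose also that all coordinates of $\ell_\om(g)$ are nonzero for some sink $\om$. Then Lemma \ref{structure} applies to $g$, and $D_\om=\Id$. The corresponding map $z$ is linear in every chart, so following chains we get $z=\Id$. The last part of that lemma gives $g'=g$. Thus
\begin{equation}\label{first}
g'=g\quad\text{if $g$ is good and $\ell_\om(g)$ has no zero coordinate for some }\om.
\end{equation}

\noindent{\bf Cancellation.} Suppose that $(g_2*_ng_1)'=g_2*_ng_1$ for all large $n$. We claim that
\begin{equation}\label{cancel}
g_2^{-1}g_2'=g_1g_1'^{-1},\quad\text{and this map commutes with }a.
\end{equation}
Put $c=g_2^{-1}g_2'$. The first form in (L2) gives $a^n(g_1g_1'^{-1})a^{-n}=E_n^{-1}cE_n'\to c$ uniformly, so $c$ commutes with $a$. The second form then gives $c=a^{-n}ca^n=\hat E_ng_1g_1'^{-1}\hat E_n'^{-1}\to g_1g_1'^{-1}$. This proves the claim.

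\vskip.15cm
\noindent{\bf Good maps, and the case of one sink and one source.} Let $g$ be good, or let $g$ be arbitrary if $a$ has one sink and one source. Put
$$
g_1=h*_ng,\qquad g_2=g_1*_kh.
$$
Every orbit of $a$ converges to fixed points in both directions, and $h$ is twisting. Hence, for large $n$, we have $g_1(\om)\in U_\om$ for all sinks, and $g_1$ is good if $g$ is. Fix such an $n$ and let $k\to\infty$. Then $g_2(\om)\to g_1(\om)$. Also $g_2^{-1}(\alpha)\to h^{-1}(y)$, where $y=\lim a^{-k}g_1^{-1}(\alpha)$ is a fixed point. In both cases $h^{-1}(y)\in U_\alpha$. So $g_2$ is good for large $k$.

In the chart of a sink,
$$
J_{g_2}=J_h+kJ(\om)+J_{g_1E_k}\circ T_\om^k\circ h,
$$
so $\ell_\om(g_2)\to\ell_\om(h)$. By \eqref{first}, $g_2'=g_2$ for all large $k$. Applying \eqref{cancel} twice, with $h'=h$, we obtain $g_1'=g_1$ and then $g'=g$.

\vskip.15cm
\noindent{\bf The permuting case.} Each $g$ defines a permutation $\pi(g)$ of the nodes, by $g(\om)\in U_{\pi(g)\om}$ and $g^{-1}(\pi(g)\alpha)\in U_\alpha$. For large $n$ we have $\pi(g_2*_ng_1)=\pi(g_2)\pi(g_1)$. Given $g$, repeated use of (L2) therefore produces a pair $(\gamma,\gamma')$ with $\pi(\gamma)=\pi(g)^{-1}$.

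The map $g*_n\gamma$ is good for large $n$. By the previous step and \eqref{cancel}, the map $c=g^{-1}g'$ equals $\gamma\gamma'^{-1}$ and commutes with $a$. The same $\gamma$ serves for $g*_nh$, so
$$
c=(g*_nh)^{-1}(g*_nh)'=h^{-1}\hat E_n^{-1}c\,\hat E_n'h\to h^{-1}ch.
$$
Thus $c$ also commutes with $h$. The values of $J$ at the sinks are distinct, so $c$ fixes each sink. By \eqref{linear} it is linear in the chart, and it is diagonal because it commutes with $T_\om$. It fixes $h(\om)$, which has no zero coordinate. Hence $c=\Id$ on $U^+$, and so on $M$. Proposition \ref{core} is proved. \qed

\subsection{Completion of the proof of Theorem \ref{main}}
(i) The set $\mathcal U$ is open because admissibility is an open condition. A first return map can be perturbed by changing one value of $A$. So Lemma \ref{generic} shows that the hypotheses of the Criterion hold on an open and dense subset of $\mathcal U$.

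The manifold $M$ has a Morse function with one local minimum and one local maximum \cite{M}. It has a Morse--Smale gradient-like vector field of the form $\sum\pm c_iy_i\partial_i$ near each critical point, where the $c_i$ are distinct and close to $1$ \cite{Sm}. The time-$t$ maps of this field are admissible for all $t>0$. For small $t$, the constant cocycles they generate are in $\mathcal U$, and they tend to the identity as $t\to0$.

(ii) Let $a_0$ be the generator, and let $p_0$ have minimal period $n_0$. For $A$ close to $a_0$, the map $a=A^{n_0}_{p_0}$ is admissible. All the maps $A_x$ preserve fixed trapping balls around the sinks of $a_0$, and their inverses preserve such balls around the sources. The local holonomies are close to $\Id$ by Proposition \ref{hol}. So all loop holonomies are good, and hence permuting. Lemma \ref{generic} and the Criterion complete the proof. \qed

\section{Proofs of Theorems \ref{circle} and \ref{actions}}

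\subsection{Bunching from the periodic data}
The next lemma is an instance of Katok's closing argument \cite{Ka}, compare \cite{KP}.

\begin{lemma}\label{autobunch}
Let $M=S^1$. If $A$ is bunched and $B\in\C$ has conjugate periodic data, then $B$ is bunched.
\end{lemma}

\begin{proof}
Let $\mathcal F(x,y)=(fx,B_xy)$ and $\varphi(x,y)=\log|D_yB_x|$. It suffices to show that $|\int\varphi\,d\nu|\le\log\sigma$ for every ergodic measure $\nu$ of $\mathcal F$. Indeed, the growth bound in \eqref{bunch} then holds for $B$ with any larger constant in place of $\sigma$. Reversing time if necessary, we assume that $\int\varphi\,d\nu=-\chi<0$.

Let $S_j\varphi$ denote Birkhoff sums. For small $\e>0$, the function $Q=\sum_{j\ge0}e^{S_j\varphi+(\chi-\e)j}\ge1$ is finite almost everywhere and satisfies $e^\varphi Q\circ\mathcal F\le e^{-\chi+\e}Q$. It grows subexponentially along almost every orbit. So there is a set $P$ of positive measure on which $Q\circ\mathcal F^j\le Ce^{\e|j|}$ for all $j\in\Z$.

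Take a typical $\zeta=(x,y)\in P$ and a large $n$ such that $\mathcal F^n\zeta\in P$ is $\delta$-close to $\zeta$. Let $p$ be given by \eqref{closing}. Put $j^*=\min(j,n-j)$ and $Q_j=Q(\mathcal F^j\zeta)\le Ce^{\e j^*}$. For $y'$ near $y$, the numbers $t_j=Q_j\dist(B^j_py',B^j_xy)$ satisfy
$$
t_{j+1}\le e^{-\chi+\e}t_j+CQ_{j+1}\big(t_j^2+(\delta\la^{j^*})^\beta\big).
$$
Let $\eta>0$ be small, $\delta^\beta\ll\eta$, and $t_0\le\eta$. By induction,
$$
t_j\le\eta e^{-\e j^*},\qquad t_{j+1}\le e^{-\chi+2\e}t_j+C\delta^\beta e^{-\e j^*}.
$$
Thus $t_n\le e^{(-\chi+2\e)n}\eta+C\delta^\beta$. So $B^n_p$ maps the interval $\{t_0\le\eta\}$ into itself and has a fixed point there. The logarithm of the modulus of its multiplier is at most $n(-\chi+C\eta+o(1))$. This multiplier also occurs for $A^n_p$, so its modulus is at least $\sigma^{-n}$. Letting $n\to\infty$ and then $\eta\to0$, we get $\chi\le\log\sigma$.
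\end{proof}

\subsection{Proof of Theorem \ref{circle}}
By Lemma \ref{autobunch}, it suffices to find an open and dense set of rigid cocycles. Let $k(A)$ be the least number of attracting periodic points of a Morse--Smale return map $A^n_p$. Morse--Smale maps are open and dense among circle diffeomorphisms. So $k$ is finite on an open and dense set, and it is upper semicontinuous. Hence it is finite and locally constant on an open and dense set $\mathcal O$.

Where $k=1$, Theorem \ref{main}(i) applies. Let $A\in\mathcal O$ have $k=k(A)\ge2$. Choose $p_0$ and a period $n_0$ such that $a=A^{n_0}_{p_0}$ is Morse--Smale with $k$ sinks, all of them fixed. We claim that for any such choice, every loop holonomy $g$ is permuting.

Suppose first that $g$ sends no sink to a source. Then $g(\om)\in U_{\pi(\om)}$ for a map $\pi$ of the set of sinks to itself. Let $D$ be a union of small open intervals about the sources, whose closure contains none of the points $g(\om)$. Its complement consists of closed arcs $I_\om\ni\om$. For large $N$, the map $w=g_Na^{N-1}$ of Lemma \ref{concat} contracts $I_\om$ into the interior of $I_{\pi(\om)}$, and $w^{-1}$ has small derivative on $D$. So $w$ is Morse--Smale, and its attracting periodic points correspond to the periodic points of $\pi$. By the minimality of $k$, the map $\pi$ is a bijection.

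Now suppose that $g$ sends some sink $\om$ to a source. The loop is nontrivial, since otherwise $g$ would commute with $a$. As in Lemma \ref{generic}(ii), we can perturb $A$ so that no sink is sent to a source. We do this in two ways, moving $g(\om)$ to the two sides of the source and treating all other sinks alike. Since $k\ge2$, the two resulting maps $\pi$ differ at exactly one point. But $k$ is locally constant, so both are bijections. This is impossible.

Thus the points $g(\om)$ alternate with the sources around the circle. Then the points $g^{-1}(\alpha)$ alternate with the sinks, which proves the claim.

Concatenating a nontrivial loop with itself several times, we obtain a nontrivial loop with good holonomy. The return maps that Lemma \ref{concat}(i) attaches to it are Morse--Smale with $k$ fixed sinks. For large $N$ they are first return maps. Indeed, the periodic orbit leaves a fixed neighborhood of the orbit of $p_0$, but stays in it for a consecutive stretch longer than half of the period. Replacing $p_0$ by such a point, we may assume that $n_0$ is the minimal period.

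By Lemma \ref{generic}, a small perturbation of $A$ within $\mathcal O$ makes $a$ regular. As before, there is a nontrivial loop with good holonomy, and a further perturbation makes this holonomy twisting. These properties persist in a neighborhood, where all loop holonomies are permuting by the claim. By the Criterion, this neighborhood consists of rigid cocycles. \qed

\subsection{Proof of Theorem \ref{actions}}
By Lemma \ref{generic} and its proof, the pairs $(a,h)$ with $a$ regular and $h$ twisting are open and dense in $\mathcal P\times\Diff^q(M)$. Take such a pair, and let $a=\rho(\gamma_0)=\Phi\rho'(\gamma_0)\Phi^{-1}$. The pairs $(\rho(\gamma),\ \Phi\rho'(\gamma)\Phi^{-1})$, $\gamma\in G$, form a loop system, with $g_N=g$, $g'_N=g'$ and $E_n=E_n'=\Id$. Let $z$ be given by Proposition \ref{core}. Then $z\Phi$ conjugates $\rho'$ to $\rho$. \qed

\end{document}
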